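\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title{A short proof of Landsberg's bound on lines through a general point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Definition}
Let $X\subset\PP^N$ be an irreducible variety of dimension $n\ge 1$ over an
algebraically closed field $K$ of characteristic zero. As in \cite{L2}, call
$X$ \emph{covered by lines} when the lines on $X$ through its general point
form a finite set.

\medskip

For surfaces this set classically has at most two elements, and for
threefolds Mezzetti and Portelli \cite{MP} obtained the bound six. Landsberg
\cite{L2} settled every dimension by the method of moving frames. I give a
proof of his theorem that uses only the chain rule, generic smoothness and
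B\'ezout's theorem.

\begin{theorem}[Landsberg]
If $X$ is covered by lines, then a general point of $X$ lies on at most $n!$
lines of $X$.
\end{theorem}

Over an arbitrary field of characteristic zero, lines are counted over the
algebraic closure, so nothing more is needed. Analytic and $C^\infty$
submanifolds are treated in the concluding remarks.

For a smooth point $x\in X$ and $k\ge 1$, let $\Sigma^k\subset\PP T_xX$ be
the set of directions of lines with contact to order $k$ at $x$. These are the
lines on which every equation of $X$ vanishes at $x$ to order at least $k+1$.
Thus $\Sigma^1=\PP T_xX$, and $\Sigma^\infty=\bigcap_k\Sigma^k$ parametrizes
the lines on $X$ through $x$. As in \cite{L2}, theorem 1 rests on the
following statement. It is given there for hypersurfaces, but the proof below
is the same in every codimension.

\begin{theorem}
Let $x\in X$ be general and $k\ge1$. Every irreducible component of
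$\Sigma^k$ that is not contained in $\Sigma^\infty$ has dimension at most
$n-k$.
\end{theorem}

A $p$-plane with contact to order $k=n-p+2$ gives a
$\PP^{p-1}\subset\Sigma^k$, and $p-1>n-k$. So the corollary of \cite{L2}
follows as well.

\begin{corollary}
A $p$-plane with contact to order $n-p+2$ at a general point of $X$ lies in
$X$.
\end{corollary}

The idea is to differentiate the equations of $X$ in a fixed direction and
record the order of vanishing of the result along a line. If the line has
contact to order exactly $m$, its own direction gives order $m$. The freedom
to move $x$ lets us lower this order one step at a time, and each lower order
is an independent condition on the line.

\begin{proof}[Proof of theorem 2]
Work in an affine chart $V=K^N$, and let $G=(G^1,\dots,G^r)$ be generators of
the ideal of $X$. Let $Z^m\subset V\times V$ be the scheme of pairs $(x,v)$
defined, coefficient by coefficient, by
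\[
G(x+tv)\equiv 0 \pmod{t^{m+1}}.
\]
It projects to $X$, and for $m\ge1$ its fiber over a smooth point $x$ is the
cone over $\Sigma^m$. By the chain rule, $(\xi,\eta)$ is tangent to $Z^m$ at
$(x,v)$ if and only if
\begin{equation}\label{tangent}
dG_{x+tv}(\xi)+t\,dG_{x+tv}(\eta)\equiv 0 \pmod{t^{m+1}}.
\end{equation}

Recall generic smoothness in the form \cite[III.10.6]{H}: for a morphism of
schemes of finite type over $K$, the closure of the image of the points where
the map on Zariski tangent spaces has rank less than $n$ has dimension less
than $n$. Apply this to the projections $Z^m\to X$. There are only finitely
many, since $Z^m$ is independent of $m$ once $m\ge\deg G$. We find that a
general point $x\in X$ is smooth and has the following property for all $m$:
\begin{equation}\label{lift}
\text{if $(x,v)\in Z^m$ and $\xi\in T_xX$, then some $\eta\in V$ satisfies
\eqref{tangent}.}
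\end{equation}

Fix such an $x$, and let $W$ be a component of $\Sigma^k$ not contained in
$\Sigma^\infty$. Let $m\ge k$ be the largest integer with $W\subset\Sigma^m$,
and choose $[v]\in W\setminus\Sigma^{m+1}$. For $\xi\in V$ put
\[
\nu(\xi)=\operatorname{ord}_{t=0}\,dG_{x+tv}(\xi),
\]
the order of a vector being the least order of its entries. Then:
\begin{enumerate}
\item[(a)] $\xi\in T_xX$ if and only if $\nu(\xi)\ge 1$. To see this, set
$t=0$.
\item[(b)] $\nu(v)=m$. Indeed $dG_{x+tv}(v)=\frac{d}{dt}G(x+tv)$, and
$G(x+tv)$ has order exactly $m+1$.
\item[(c)] If $1\le\nu(\xi)\le m$, then $\nu(\eta)=\nu(\xi)-1$ for some
$\eta\in V$. Indeed (a) and \eqref{lift} give an $\eta$ satisfying
\eqref{tangent}, and the leading terms of the two summands must cancel.
\end{enumerate}
Starting from $v$ and applying (c) repeatedly, we obtain vectors
$\xi_{m-1},\dots,\xi_1\in T_xX$ with $\nu(\xi_i)=i$. Their orders are
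distinct, so they span a space of dimension $m-1$ in which every nonzero
vector has $\nu<m$.

Let $\hat W\subset T_xX$ be the cone over $W$. Since
$\{x\}\times\hat W\subset Z^m$, equation \eqref{tangent} with $\xi=0$ shows
that every $\eta\in T_v\hat W$ has $\nu(\eta)\ge m$. Hence $T_v\hat W$ meets
the span of the $\xi_i$ only in $0$, and
\[
\dim W\le\dim T_v\hat W-1\le n-(m-1)-1\le n-k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem 1]
Let $x$ be general. As $\Sigma^\infty$ is finite, theorem 2 gives
$\dim\Sigma^k\le n-k$ for $k\le n$. The coefficient of $t^j$ in $G(x+tv)$
consists of forms of degree $j$ in $v$. So $\Sigma^k$ is cut out in
$\PP T_xX=\PP^{n-1}$ by forms of degree at most $k$, and therefore also by the
forms of degree exactly $k$ that vanish on it.

For $k=2,\dots,n$ in turn, let $P_k$ be a general form of degree $k$ vanishing
on $\Sigma^k$. Put $Y_1=\PP^{n-1}$ and $Y_k=Y_{k-1}\cap\{P_k=0\}$. If
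$Y_{k-1}$ has pure dimension $n-k+1$, then none of its components lies in
$\Sigma^k$. Hence $P_k$ vanishes identically on none of them, and $Y_k$ has
pure dimension $n-k$. Thus $Y_n$ is finite. It contains $\Sigma^\infty$, and by
B\'ezout's theorem it has at most $2\cdot3\cdots n=n!$ points.
\end{proof}

\subsection*{Concluding remarks}
The bound is attained by a general hypersurface of degree $n$ \cite{L2}. The
case $k=n+1$ of theorem 2 is the theorem of \cite{L1} that a line with contact
to order $n+1$ at a general point lies in $X$.

\medskip\noindent\emph{Earlier work.}
The plan of combining theorem 2 with B\'ezout's theorem is Landsberg's, and so
is the idea of differentiating the contact conditions as $x$ moves
\cite{L1,L2}. He projects to a hypersurface, solves the structure equations of
the Fubini forms for certain connection forms, and raises the order of contact
by induction. In the preprint version of \cite{L2}, solving these equations
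uses that $\Sigma^k$ is generically reduced along the given component. This
can fail: for the threefold $x_4=x_1^2$ in $K^4$, the scheme $\Sigma^3$ is a
double line. Steps (a)--(c) replace the frames, the induction on the order of
contact and the reducedness assumption, and no projection is needed.

Patel, Riedl, Smith and Tseng \cite[Theorem 2.8]{PRST} prove a closely related
dimension statement for hypersurfaces by deformation theory; see also
\cite[\S2]{BM}. That argument also combines generic smoothness with $dG$ taken
modulo a power of $t$, and then studies the kernel of this map as a vector
bundle on the line. Here it is enough to compare leading terms at $t=0$. For
lines contained in a hypersurface, chains of vectors like the $\xi_i$ occur in
\cite[\S3]{LT}, and a related shift of the linearized equations occurs in
\cite[Lemma 2.3]{BR}. The singularities of the schemes $\Sigma^k$ were studied
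earlier by Jennings \cite{J}. I claim only the simplification of the proof,
and no priority for any statement.

\medskip\noindent\emph{Analytic and smooth submanifolds.}
Let $X$ be a complex submanifold of $\CC^N$ or a $C^\infty$ submanifold of
$\RR^N$; the projective case reduces to this by taking charts. Take $G$ to be
a local submersion defining $X$, read $G(x+tv)$ as a formal Taylor series, and
allow complex vectors throughout. Both proofs then apply unchanged at every
point where \eqref{lift} holds for all $m$. Such points form a residual set,
as follows.

Fix $m$. Let $J$ be the space of tuples $g=(g_1,\dots,g_m)$, where $g_i$ is a
$\CC^r$-valued form of degree $i$ on $\CC^N$, and let
\[
A=\{(g,v)\in J\times\CC^N : g_1(v)=\dots=g_m(v)=0\}.
\]
By $C^1$ cell decomposition \cite[Chapter 7, (3.2)]{D}, there are finite
partitions of $A$ and $J$ into locally closed $C^1$ submanifolds such that
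each piece of $A$ projects submersively onto a piece of $J$. The Taylor
coefficients of $G$ define a smooth map $\gamma:X\to J$. The preimages of the
pieces of $J$ are locally closed, so their interiors have dense union. Let $x$
lie in this union, let $(x,v)\in Z^m$, and let $\xi$ be tangent to $X$ at $x$.
Then $d\gamma(\xi)$ is tangent to the piece through $\gamma(x)$, so it lifts
to a vector $(d\gamma(\xi),\eta)$ tangent to the piece of $A$ through
$(\gamma(x),v)$. Differentiating the equations of $A$ along this vector gives
\eqref{tangent}. In the real case, complex $\xi$ follow by linearity. So
\eqref{lift} holds on a dense open set for each $m$, as required.

In the complex analytic case, $\Sigma^\infty$ parametrizes the lines whose
germ at $x$ lies in $X$. If $X$ is the smooth locus of a closed analytic
variety, these are the lines through $x$ in the closure of $X$. The sets
$\Sigma^\infty$ are the fibers of a proper analytic map. So if they are
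generically finite, their cardinality is locally constant off a nowhere dense
analytic subset, and the bound $n!$ holds off that subset.

In the $C^\infty$ case the conclusion is this: if the set $\Sigma^\infty$ of
\emph{complex} directions is finite at every point, then each point of a
residual set lies on at most $n!$ lines of $X$. The $C^\infty$ remark in
\cite{L2} needs some such reading, because finiteness of the real lines
contained in $X$ is not enough. For example, let $X\subset\RR^2$ be the union
of open strips around three concurrent lines. Every point of $X$ lies on one,
two or three lines contained in $X$, and all points near the center lie on
three. I do not settle the intermediate version, which assumes only that
finitely many germs of real lines in $X$ pass through each point.

\end{document}
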